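\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\operatorname{tp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{LemmaIntro}{Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A surface group witnesses the dimensional order property of the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Pillay and Sklinos that the theory $T_{fg}$ of nonabelian free groups has the {\em dimensional order property}. The orthogonal types it requires are read off from one elementary extension of $\F_4$, obtained by attaching a punctured torus.
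\end{abstract}

\section{Introduction}
The solution of Tarski's problem by Sela \cite{Sela6} and Kharlampovich--Myasnikov \cite{KM} shows that nonabelian free groups share a complete first order theory $T_{fg}$, and Sela \cite{Sela8} showed that this theory is stable. For a stable theory, Shelah's {\em dimensional order property} (DOP) is an obstruction to classifying the $\aleph_1$-saturated models \cite{Shelah}. This note gives a new proof of the following result of Pillay and Sklinos \cite{PS}.

\begin{thmIntro}\label{Main}
The theory $T_{fg}$ has the DOP.
\end{thmIntro}

The proof in \cite{PS} shows that independent generic elements have orthogonal centralizers. It rests on two theorems of Byron and Sklinos \cite{BS}. The first says that centralizers carry no structure beyond the group law. Together with the theory of $1$-based groups, it turns nonorthogonality into a definable isomorphism between two centralizers. The second provides formal solutions for algebraic formulas along test sequences, and is used to rule out such an isomorphism.

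We replace centralizers by the solution sets of commutator equations. Write $\F(e)$, $\F(f)$ and $\F(e,f)$ for the free groups on $e=(e_1,e_2)$, on $f=(f_1,f_2)$, and on all four letters. Theorem \ref{Main} will come from:

\begin{LemmaIntro}\label{MainLemma}
In the model $\F(e,f)$, the equation $[x_1,x_2]=[e_1,e_2]$ belongs to a nonalgebraic stationary type $q_e$ over $e$ which is orthogonal to its copy $q_f$ over $f$.
\end{LemmaIntro}

The advantage of this equation is that freely adjoining a solution to it gives an {\em elementary} extension of $\F(e,f)$. In that extension the equation $[x_1,x_2]=[f_1,f_2]$ has no new solution, and in a stable theory this already forces orthogonality. So we need nothing from \cite{BS}, no description of definable subgroups or functions, and no $U$-rank or $1$-basedness. The argument also applies to every nonabelian torsion-free hyperbolic group (Remark \ref{Hyperbolic}). It does not reprove the orthogonality of centralizers.

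What is new here is the choice of witness; the tools are known. The passage from orthogonal copies to the DOP, by multiplying two generics, follows \cite{PS}. Lemma \ref{Pair} is the classical argument behind the two-cardinal theorem for stable theories (see \cite{Lachlan}), Lemma \ref{Generic} is Poizat's argument for genericity (see \cite{Poizat,Pillay-forking}), and Lemma \ref{Commutator} is a routine fact on free products. Models built from surfaces were used earlier by Louder, Perin and Sklinos \cite{LPS} to study independent sets of generics.

Section \ref{Stability} contains the general stability theory, and Section \ref{Surface} the construction. Beyond textbook material, we use only the following two results of Sela.

\begin{fact}\label{Sela}
\
\begin{itemize}
\item[(i)] Torsion-free hyperbolic groups are stable. In particular $T_{fg}$ is stable.
\item[(ii)] Let $H\leq K$ be nonabelian torsion-free hyperbolic groups. Suppose that $K=H*\Z$, or that
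$$K=\langle H,s_1,s_2 \mid [s_1,s_2]=[h_1,h_2]\rangle$$
for some noncommuting $h_1,h_2\in H$. Then $H\prec K$.
\end{itemize}
\end{fact}

Part (i) is the main theorem of \cite{Sela8}. Part (ii) consists of the two simplest cases of the solution of Tarski's problem in its tower form. We quote it from \cite[Theorem 2.1]{GLS}, where the punctured torus is the opening example; as explained there, it comes from the proof of \cite[Theorem 7.6]{Sela7}. Both parts are deep. Part (i) and the case of (ii) in which $K$ is free are also used in \cite{PS}. Our only additional inputs are the two inclusions into the group $N$ in (\ref{Inclusions}) below.

\section{Stability}\label{Stability}
In this section $T$ is a countable complete stable theory with monster model $\bar M$. Our reference for forking, orthogonality, $a$-models and generic types is \cite[Chapter 1]{Pillay-book}. When $T$ is not superstable, as for $T_{fg}$, the $a$-models are the $\aleph_1$-saturated models.

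For a stationary type $p$, let $p|C$ denote its nonforking extension to $C$. Stationary types $p,q$ are {\em orthogonal}, written $p\perp q$, when any realizations of $p|C$ and $q|C$ are independent over $C$, for every $C$ containing both domains. This is unaffected by passing to nonforking extensions. For a model $M$, we write $p\perp M$ when $p$ is orthogonal to all types over $M$. We use the standard test \cite[Chapter 1, Section 4]{Pillay-book}:

\begin{fact}\label{Test}
Let $c,c'$ have the same type over a model $M$ and be independent over $M$. Let $q_c$ be a stationary type over $c$ and $q_{c'}$ its copy over $c'$. If $q_c\perp q_{c'}$, then $q_c\perp M$.
\end{fact}

\begin{definition}
The theory $T$ has the DOP if one can find
\begin{itemize}
\item[(i)] $a$-models $M_1,M_2$ which are independent over a common $a$-submodel $M_0$,
\item[(ii)] an $a$-prime model $M_3$ over $M_1\cup M_2$, and
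\item[(iii)] a nonalgebraic type $p\in S(M_3)$ with $p\perp M_1$ and $p\perp M_2$.
\end{itemize}
\end{definition}

Let $G$ be a $\emptyset$-definable group. A definable subset of $G$ is {\em generic} if finitely many of its left translates cover $G$, and a type is generic if all its formulas are. Generic types exist over every set and do not fork over $\emptyset$. Genericity is preserved by nonforking extension, and by left or right translation by elements of the parameter set. If there is only one generic type over some model, then $G$ is {\em connected}, and there is only one over every set.

\begin{proposition}\label{Reduction}
Let $e,f$ be independent generics of a connected $\emptyset$-definable group $G$. Suppose that some nonalgebraic stationary type $q_e$ over $e$ is orthogonal to its copy $q_f$. Then $T$ has the DOP.
\end{proposition}
\begin{proof}
Take an $a$-model $M_0$, an element $g_1\in G$ generic over $M_0$, and an $a$-model $M_1$ containing $M_0$ and $g_1$. Let $(M_2,g_2)$ be a copy of $(M_1,g_1)$ over $M_0$, independent from it over $M_0$. Let $M_3$ be $a$-prime over $M_1\cup M_2$. Since $g_2$ is generic over $M_1$ and $g_1$ is generic over $M_2$, the product $c=g_1g_2\in G(M_3)$ is generic over each of $M_1$ and $M_2$. Put $p=q_c|M_3$, a nonalgebraic type.

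Fix $i\in\{1,2\}$ and take $c'$ generic over $M_ic$. Then $c$ and $c'$ are independent over $M_i$. By connectedness, $\tp(c/M_i)=\tp(c'/M_i)$ and $\tp(c,c')=\tp(e,f)$. The second equality gives $q_c\perp q_{c'}$. By Fact \ref{Test} we get $q_c\perp M_i$, that is, $p\perp M_i$.
\end{proof}

Our source of orthogonal types is the following.

\begin{lemma}\label{Pair}
Let $M\prec N\prec\bar M$, and let $\phi(y)$ be a formula over $M$ with $\phi(N)=\phi(M)$. Then for every finite tuple $s$ from $N$, the type $p=\tp(s/M)$ is orthogonal to every type over $M$ containing $\phi$.
\end{lemma}
\begin{proof}
Let $C\supseteq M$ be independent from $s$ over $M$, and let $d$ satisfy $\phi$ in $\bar M$. It suffices to show that $s$ realizes $p|Cd$. Given a formula $\psi(x,y,z)$, let $\delta(y,z)$ be its $p$-definition, a formula over $M$. The formula
$$\forall y\,\bigl(\phi(y)\rightarrow(\psi(s,y,z)\leftrightarrow\delta(y,z))\bigr)$$
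holds for every tuple $z$ from $M$, because we can evaluate it in $N$, where all solutions of $\phi$ lie in $M$. By independence, $\tp(C/Ms)$ is finitely satisfiable in $M$, so the formula also holds for every tuple $z$ from $C$. Taking $y=d$, we see that $\tp(s/Cd)$ is given by the defining scheme of $p$, as required.
\end{proof}

\section{A punctured torus, and the proof of the main theorem}\label{Surface}
Consider the groups
$$S=\langle e_1,e_2,s_1,s_2\mid [s_1,s_2]=[e_1,e_2]\rangle,\qquad M=\F(e,f),\qquad N=S*\F(f).$$
The group $S$ is the fundamental group of the closed orientable surface of genus two, so all three are torsion-free hyperbolic. Also $N=\langle M,s_1,s_2\mid[s_1,s_2]=[e_1,e_2]\rangle$. Hence Fact \ref{Sela}(ii) gives
\begin{equation}\label{Inclusions}
\F(e)\prec M\prec N\qquad\text{and}\qquad S\prec N.
\end{equation}
We view $N$ as an elementary submodel of the monster model $\bar M$ of $T_{fg}$. Let $G=\bar M\times\bar M$ be the group of pairs, so that $e,f\in G$.

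\begin{lemma}\label{Generic}
The group $G$ is connected, $f$ is generic over $S$, and $e,f$ are independent generics of $G$.
\end{lemma}
\begin{proof}
Let $X\subseteq G$ be a generic set definable over $S$. As $S$ is a model, finitely many left translates of $X$ by elements of $S\times S$ cover $G$. So $gf\in X$ for some $g\in S\times S$. There is an automorphism of $N=S*\F(f)$ which fixes $S$ pointwise and sends $f$ to $gf$, and therefore $f\in X$. Thus every generic type of $G$ over $S$ equals $\tp(f/S)$, which proves the first two assertions. In particular $f$ is generic over $e$. Finally $e$ is generic, because an automorphism of $M$ exchanges $e$ and $f$.
\end{proof}

\begin{lemma}\label{Commutator}
Every solution in $N$ of $[y_1,y_2]=[f_1,f_2]$ lies in $\F(f)$.
\end{lemma}
\begin{proof}
Let $(u_1,u_2)$ be a solution, and put $U=\langle u_1,u_2\rangle$ and $U_0=U\cap\F(f)$. By the Kurosh subgroup theorem, $U=U_0*V$ for some subgroup $V$. By Grushko's theorem, the ranks of $U_0$ and $V$ add up to the rank of $U$, which is at most $2$ (see \cite{LS} for both theorems). The retraction $r:U\to U_0$ fixes $[u_1,u_2]=[f_1,f_2]\in U_0$, so $[r(u_1),r(u_2)]\neq 1$. Hence $U_0$ is nonabelian and has rank at least $2$. It follows that $V$ is trivial and $U\leq\F(f)$.
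\end{proof}

\begin{proof}[Proof of Lemma \ref{MainLemma}]
Let $s=(s_1,s_2)$ and $q_e=\tp(s/e)$. This type is stationary, since $e$ generates the model $\F(e)$. It is nonalgebraic, since $s_1$ lies outside that model, as one sees by abelianizing $S$. By Lemma \ref{Generic}, $f$ is independent from $S$ over $\emptyset$, so $s$ is independent from $f$ over $e$. As $e$ and $f$ generate $M$, this says that $\tp(s/M)=q_e|M$.

The copy $q_f$ contains the formula $\phi(y)$ given by $[y_1,y_2]=[f_1,f_2]$, and $\phi(N)=\phi(M)$ by Lemma \ref{Commutator}. Lemma \ref{Pair} now gives $q_e|M\perp q_f|M$, that is, $q_e\perp q_f$.
\end{proof}

Lemma \ref{MainLemma} and Lemma \ref{Generic} verify the hypotheses of Proposition \ref{Reduction}. This proves Theorem \ref{Main}.

\begin{remark}\label{Hyperbolic}
The same proof shows that the theory of any nonabelian torsion-free hyperbolic group $\Gamma$ has the DOP. Replace $\F(e)$, $S$, $M$ and $N$ by their free products with $\Gamma$. By Fact \ref{Sela} these are stable elementary extensions of $\Gamma$ satisfying (\ref{Inclusions}). The automorphisms in Lemma \ref{Generic} can be taken to fix $\Gamma$ pointwise, and Lemma \ref{Commutator} uses nothing about the factor $S$. So the arguments of this section hold with all types taken over $\Gamma$. In the proof of Proposition \ref{Reduction}, one likewise works over $\Gamma$ and chooses $M_0$ to contain it.
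\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} A. Byron and R. Sklinos, {\em Fields definable in the free group}, Trans. Amer. Math. Soc. Ser. B 6 (2019); arXiv:1512.07922.

\bibitem{GLS} V. Guirardel, G. Levitt and R. Sklinos, {\em Towers and the first-order theories of hyperbolic groups}, Mem. Amer. Math. Soc. 296 (2024); numbering as in arXiv:2007.14148.

\bibitem{KM} O. Kharlampovich and A. Myasnikov, {\em Elementary theory of free non-abelian groups}, J. Algebra 302 (2006), 451--552.

\bibitem{Lachlan} A. H. Lachlan, {\em A property of stable theories}, Fund. Math. 77 (1972), 9--20.

\bibitem{LPS} L. Louder, C. Perin and R. Sklinos, {\em Hyperbolic towers and independent generic sets in the theory of free groups}, Notre Dame J. Form. Log. 54 (2013); arXiv:1208.2858.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, {\em Combinatorial Group Theory}, Springer, 1977.

\bibitem{Pillay-book} A. Pillay, {\em Geometric Stability Theory}, Oxford University Press, 1996.

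\bibitem{Pillay-forking} A. Pillay, {\em Forking in the free group}, J. Inst. Math. Jussieu 7 (2008), 375--389.

\bibitem{PS} A. Pillay and R. Sklinos, {\em The free group has the dimensional order property}, Bull. Lond. Math. Soc. 49 (2017); arXiv:1604.07034.

\bibitem{Poizat} B. Poizat, {\em Groupes stables, avec types g\'en\'eriques r\'eguliers}, J. Symbolic Logic 48 (1983), 339--355.

\bibitem{Sela6} Z. Sela, {\em Diophantine geometry over groups VI: the elementary theory of a free group}, Geom. Funct. Anal. 16 (2006), 707--730.

\bibitem{Sela7} Z. Sela, {\em Diophantine geometry over groups VII: the elementary theory of a hyperbolic group}, Proc. Lond. Math. Soc. 99 (2009), 217--273.

\bibitem{Sela8} Z. Sela, {\em Diophantine geometry over groups VIII: stability}, Ann. of Math. 177 (2013), 787--868.

\bibitem{Shelah} S. Shelah, {\em Classification Theory and the Number of Non-Isomorphic Models}, second edition, North-Holland, 1990.

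\end{thebibliography}

\end{document}
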